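\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp stability of layer stripping]{Sharp stability of layer stripping\\ for H\"older continuous impedances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the modulus of stability for the inverse problem of recovering a H\"older continuous impedance $a$ in the wave equation $a\,p_{tt}=(a\,p_x)_x$ from its reflection response. For $\log a$ in a ball of $C^\alpha$, $0<\alpha<1$, a data error $\delta$ produces a worst case error of exact order $(\log\delta^{-1})^{-\gamma}$, where $\gamma=\min(\alpha,2\alpha^2)/(1-\alpha)$. We also prove that the problem is H\"older stable on a class defined by a modulus of continuity if and only if this modulus is log-Lipschitz, and we determine the minimax rate of recovery in Gaussian white noise.
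\end{abstract}

\subjclass[2020]{35R30, 34A55, 35L05}
\keywords{Layer stripping, Schur function, inverse problem, conditional stability}

\maketitle

\section{Introduction}

\subsection{Schur functions of a layered medium}
An impedance is a continuous function $a:\R\to(0,\infty)$ that equals $1$ on $(-\infty,0]$. In the travel time coordinate $x$, waves in a layered medium obey the system $a\,p_t+v_x=0$, $v_t+a\,p_x=0$. Its solutions with time dependence $e^{-izt}$ satisfy
\begin{equation}\label{sys}
p'=iz\,v/a,\qquad v'=iz\,a\,p .
\end{equation}
We write $y=\Im z$ throughout. The amplitudes of the downgoing and upgoing waves are
\begin{equation}\label{du}
d=\tfrac12\bigl(\sqrt a\,p+v/\sqrt a\bigr),\qquad u=\tfrac12\bigl(\sqrt a\,p-v/\sqrt a\bigr).
\end{equation}
Since $|d|^2-|u|^2=\Re(p\bar v)$, we have the flux identity
\begin{equation}\label{flux}
(|d|^2-|u|^2)'=-2y\,(|d|^2+|u|^2).
\end{equation}
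By Weyl's theory \cite{Rem}, for $y>0$ there is a solution with $d,u\in L^2(0,\infty)$, unique up to a factor, and the ratio $f(x,z)=u/d$ is analytic in $z$. By \eqref{flux}, $|f|<1$. We call $f(x,\cdot)$ the Schur function of the medium at depth $x$. The function $R_a=f(0,\cdot)$ is the reflection coefficient. If $a$ is smooth on $[0,\infty)$ and $\sigma=a'/(2a)$, then
\begin{equation}\label{ric}
\partial_xf=-2izf+\sigma(1-f^2),\qquad \sigma(x)=\lim_{z\to i\infty}2izf(x,z).
\end{equation}
These relations recover $a$ from $R_a$. They are the continuous version of Schur's algorithm, known as layer stripping; see \cite{BK,Den}.

The quantity measured at the surface is the step response $S_a$, that is, the echo of an incident Heaviside wave. It is defined by
\begin{equation}\label{step}
\int_0^\infty S_a(t)e^{izt}\,dt=\frac{iR_a(z)}{z},\qquad y>0 .
\end{equation}
The echo from depth $x$ arrives at time $2x$. We fix $T>1$, record the response on $(0,2T)$, and recover the medium on $[0,1]$. Put $\delta_T(a,b)=\|S_a-S_b\|_{L^2(0,2T)}$. Plancherel's theorem on the line $y=1/2$ gives
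\begin{equation}\label{planch}
\|e^{-t/2}S_a\|_{L^2(0,\infty)}\le1,\qquad \delta_T(a,b)\le e^T\sup_{y>0}|R_a(z)-R_b(z)|.
\end{equation}

\subsection{Layer stripping: statement of the problem}
By a modulus we mean a bounded, continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Let $\cA(\omega)$ be the set of impedances such that
$$
|\log a(x)-\log a(x')|\le\omega(|x-x'|),\qquad x,x'\in\R .
$$
H\"older classes correspond to $\omega_\alpha(s)=M\min(s,1)^\alpha$, where $M>0$ is arbitrary. The modulus of stability of the inverse problem is
$$
\Theta_\omega(\delta)=\sup\Bigl\{\max_{[0,1]}|\log a-\log b|:\ a,b\in\cA(\omega),\ \delta_T(a,b)\le\delta\Bigr\}.
$$
Up to a factor of two, it is the best accuracy that any method can guarantee when the data are known with error $\delta/2$.

\begin{Prob}\label{prob}
Find the order of $\Theta_\omega(\delta)$ as $\delta\to0$ for H\"older classes. For which moduli $\omega$ is $\Theta_\omega(\delta)$ bounded by a power of $\delta$?
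\end{Prob}

The quantitative estimates known to us require at least $\sigma\in L^2$; see Section~\ref{hist}. For H\"older impedances $\sigma$ is only a distribution. The following two theorems solve Problem~\ref{prob}.

\begin{Thm}\label{main}
Let $0<\alpha<1$. There are $c,C>0$ depending only on $\alpha$, $M$, $T$ such that for all small $\delta$ we have
$$
c\,(\log\delta^{-1})^{-\gamma}\le\Theta_{\omega_\alpha}(\delta)\le C\,(\log\delta^{-1})^{-\gamma},\qquad
\gamma=\frac{\min(\alpha,2\alpha^2)}{1-\alpha}.
$$
\end{Thm}

\begin{Thm}\label{loglip}
Let $\omega$ be a modulus. Then $\Theta_\omega(\delta)=O(\delta^\theta)$ for some $\theta>0$ if and only if $\omega(s)=O(s\log s^{-1})$ as $s\to0$.
\end{Thm}

Here is an informal explanation of the exponent. An oscillation of $\log a$ with frequency $2k$ and amplitude $k^{-\alpha}$ is a Bragg mirror with transmission $\exp(-ck^{1-\alpha})$ near the frequency $k$. Once $k^{1-\alpha}$ exceeds $\log\delta^{-1}$, the data do not reveal where the mirror ends. This causes an error $k^{-\alpha}$. The hidden part of the mirror also delays long waves by a time $h\approx k^{-2\alpha}$. The visible structure is therefore misplaced by $h$, which causes an error $h^\alpha=k^{-2\alpha^2}$. The second effect dominates for $\alpha<1/2$.

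\subsection{Layer stripping: stability}
For $k\ge1$ set
$$
\kappa(k)=k\,\omega(1/k),\qquad \Delta(k)=k\,\omega(1/k)^2 .
$$
By concavity, $\kappa$ is nondecreasing. Also $\kappa(Nk)\le N\kappa(k)$ for $N\ge1$.

\begin{Thm}\label{upper}
For every modulus $\omega$ there are constants $C_0$, $C$ depending only on $\omega$, $T$ with the following property. Let $k$ be large and let $a,b\in\cA(\omega)$ satisfy
\begin{equation}\label{hyp}
\delta_T(a,b)\le\bigl(k\,e^{\kappa(k)}\bigr)^{-C_0}.
\end{equation}
Then
\begin{itemize}
\item[(a)] $\max_{[0,1]}|\log a-\log b|\le C\,\omega(1/k)\,e^{C\Delta(k)}$;
\item[(b)] $\max_{[0,1]}|\log a-\log b|\le Ck^{-2\alpha^2}$ if $\omega=\omega_\alpha$ with $\alpha<1/2$.
\end{itemize}
\end{Thm}

For $\omega=\omega_\alpha$ the quantity $\Delta(k)$ is bounded exactly when $\alpha\ge1/2$. For $\alpha<1/2$, assertion (a) gives no information and (b) needs a separate argument.

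\subsection{Layer stripping: instability}
The matching examples remain indistinguishable when the response is recorded for all times, and they differ already in the mean.

\begin{Thm}\label{lower}
Let $\omega$ be a modulus such that $\kappa(k)\to\infty$. There is $c>0$ such that for every large $k$ one can find $a,b\in\cA(\omega)$, smooth on $[0,\infty)$, with $\sup_{y>0}|R_a-R_b|\le e^{-c\kappa(k)}$ and
\begin{itemize}
\item[(a)] $\|\log a-\log b\|_{L^1(0,1)}\ge c\,\omega(1/k)$.
\end{itemize}
If $\omega=\omega_\alpha$ with $\alpha<1/2$, the same holds with {\rm(a)} replaced by
\begin{itemize}
\item[(b)] $\|\log a-\log b\|_{L^1(0,1)}\ge c\,k^{-2\alpha^2}$.
\end{itemize}
\end{Thm}

\subsection{Layer stripping: random noise}
Suppose that we observe $S_a(t)\,dt+N^{-1/2}d\mathbf B_t$ on $(0,2T)$, where $\mathbf B$ is a Brownian motion. This is the average of $N$ independent noisy recordings.

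\begin{Cor}\label{minimax}
Let $0<\alpha<1$, and let $\gamma$ be as in Theorem \ref{main}. As $N\to\infty$,
$$
\inf_{\hat a}\ \sup_{a\in\cA(\omega_\alpha)}\mathbb E\max_{[0,1]}|\log\hat a-\log a|\asymp(\log N)^{-\gamma},
$$
where the infimum is taken over all estimators.
\end{Cor}

\subsection{Historical remarks}\label{hist}
Uniqueness and weak continuity for very rough media belong to the Krein--de Branges theory \cite{Rem}. Continuity is obtained there by compactness, without a rate. Stability for rough impedances in the seismic setting was studied by Bamberger, Chavent, and Lailly \cite{BCL}. The case $\sigma\in L^2$ was treated by Symes \cite{Sym} and by Sylvester and Winebrenner \cite{SW}. In this class Bessonov and Gubkin \cite{BG2} proved a uniform two-sided Lipschitz estimate in exponentially weighted norms, with weights depending on $\|\sigma\|_{L^2}$. For smoother media, Korpela, Lassas, and Oksanen \cite{KLO} obtained H\"older stability for $C^2$ wave speeds, and Wang and Liao \cite{WL} obtained sharp estimates with band-limited data in $H^s$, $s>7/2$. None of these results applies to $\cA(\omega_\alpha)$. For the linear problem of observability, Castro and Zuazua \cite{CZ} showed that H\"older coefficients can concentrate waves exponentially, and Fanelli and Zuazua \cite{FZ} identified the log-Lipschitz threshold. Theorem~\ref{loglip} shows that the inverse problem has the same threshold.

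Our proofs use several known devices. The frequency dependent smoothing in Lemma~\ref{basic} is due to Colombini, De Giorgi, and Spagnolo \cite{CDS}. The quotient of two transfer matrices appears in Bennewitz's proof \cite{Ben} of the local Borg--Marchenko theorem. In \cite{BG1}, discrete Schur iterates are compared away from the boundary, where they are small, with a constant governed by a Szeg\H o sum; in Theorem~\ref{upper}(a) the quantity $\Delta(k)$ plays the part of that sum. Bounding a potential through the analytic continuation of its Weyl function goes back to Marchenko \cite{Mar}; see Remling and Zeng \cite{RZ} for Dirac operators. Apart from Weyl's theory and standard facts from analysis and statistics, the paper is self-contained. We do not treat the borderline recording time $T=1$.

\section{Estimates for the Schur functions}

In Sections 2--4 the constants $C$ depend only on $\omega$ and $T$, and so does the meaning of ``large $k$''. For $z\in\C$ we write $\kappa(z)=\kappa(\max(1,|z|))$ and $F^\#(z)=\overline{F(\bar z)}$.

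Let $W(x,z)$ be the matrix that takes $(d,u)^\top$ at the point $0$ to $(d,u)^\top$ at the point $x\ge0$. It is entire in $z$ and $\det W=1$. If $(d,u)$ corresponds to a solution of \eqref{sys}, then so does $(u^\#,d^\#)$. Hence
$$
W=\begin{pmatrix}A^\#&B\\ B^\#&A\end{pmatrix}.
$$
Applying \eqref{flux} to the second column, we get $|A|^2-|B|^2\ge e^{2xy}$ for $y\ge0$. Therefore the functions
$$
r=B/A,\qquad U=\log|A|-xy
$$
are continuous in the closed upper half-plane and satisfy $|r|<1$, $U\ge0$ there. For $y>0$, let $(D,Df)$ be the square integrable solution with $D(0,z)=1$. Then
\begin{equation}\label{frame}
W\begin{pmatrix}1&0\\R_a&1\end{pmatrix}=\begin{pmatrix}1&r\\f&1\end{pmatrix}\begin{pmatrix}D&0\\0&A\end{pmatrix},
\qquad DA(1-rf)=1 .
\end{equation}

\begin{Lem}\label{basic}
Let $a\in\cA(\omega)$ and $x,x'\in[0,T]$. Then
\begin{align}
\|W(x,z)\|&\le Ce^{x|y|+C\kappa(z)}, && z\in\C,\label{b1}\\
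|f(x,z)|+|r(x,z)|&\le C\kappa(z)/y, && y>0,\label{b2}\\
|U(x,z)-U(x',z)|&\le C+C\kappa(z)|x-x'|, && y\ge0,\label{b3}\\
U(x,ik)&\le C\Delta(k), && k\text{ large}.\label{b4}
\end{align}
Moreover, $U(x,\cdot)$ is the Poisson integral of its boundary values.
\end{Lem}

\begin{proof}
Fix $z$ and put $\ell=1/\max(1,|z|)$. Let $\log\tilde a(x)$ be the mean of $\log a$ over $[x-\ell,x]$. Then $\tilde a(0)=1$, $|\log(\tilde a/a)|\le\omega(\ell)$, and $|\tilde a'/\tilde a|\le\kappa(z)$. Define $\tilde d$, $\tilde u$ by \eqref{du} with $\tilde a$ in place of $a$. From \eqref{sys} we obtain
\begin{equation}\label{smooth}
\tilde d'=iz\tilde d+O(\kappa(z))(|\tilde d|+|\tilde u|),\qquad
\tilde u'=-iz\tilde u+O(\kappa(z))(|\tilde d|+|\tilde u|).
\end{equation}
The vectors $(d,u)$ and $(\tilde d,\tilde u)$ differ by a hyperbolic rotation through the angle $\frac12\log(a/\tilde a)$. So Gr\"onwall's inequality gives \eqref{b1}.

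Define $\tilde f=\tilde u/\tilde d$ for the square integrable solution and $\tilde r=\tilde d/\tilde u$ for the second column of $W$. These functions lie in the unit disk and differ from $f$, $r$ by $O(\omega(\ell))$. By \eqref{smooth},
$$
\tilde f'=-2iz\tilde f+O(\kappa(z)),\qquad \tilde r'=2iz\tilde r+O(\kappa(z)),\qquad \tilde r(0)=0 .
$$
Integrating the first equation from $+\infty$ and the second from $0$, we get $|\tilde f|+|\tilde r|\le C\kappa(z)/y$. Since $\omega(\ell)\le\kappa(z)/y$, this proves \eqref{b2}. For the second column of $W$ we also have $|\tilde u|\asymp|A|$ and $(\log|\tilde u|)'=y+O(\kappa(z))$, which proves \eqref{b3}.

Finally, \eqref{flux} gives
$$
U(x,z)=-\frac12\log\bigl(1-|r(x,z)|^2\bigr)+2y\int_0^x\frac{|r(s,z)|^2}{1-|r(s,z)|^2}\,ds .
$$
At $z=ik$ we have $|r|\le C\omega(1/k)$, and \eqref{b4} follows. In particular, $U(x,ik)=o(k)$. So the Herglotz representation of the nonnegative harmonic function $U(x,\cdot)$ has no linear term.
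\end{proof}

\section{Comparison of two media. Proof of Theorem \ref{upper}(a)}\label{s3}

Take $a,b\in\cA(\omega)$ and $x,x'\in[0,\frac{1+T}2]$. Quantities with the index $a$ are evaluated at $x$, and those with the index $b$ at $x'$. Put
$$
Q=W_aW_b^{-1},\qquad \Pi=W_a\begin{pmatrix}0&0\\1&0\end{pmatrix}W_b^{-1},\qquad
\lambda=\log\Bigl|\frac{A_a}{A_b}\Bigr|=U_a-U_b+(x-x')y .
$$
For a matrix function $F$, let $F^\dagger=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)F^\#\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, where $\#$ acts entrywise. Then $Q^\dagger=Q$. For $z=0$ the solutions of \eqref{sys} are constant, hence
\begin{equation}\label{zero}
Q_{21}(0)=\sinh\Bigl(\frac12\log\frac{a(x)}{b(x')}\Bigr).
\end{equation}
The matrix $Q$ takes $(B_b,A_b)^\top$ to $(B_a,A_a)^\top$, and $\|Q^{-1}\|=\|Q\|\ge1$. Therefore
\begin{equation}\label{lamQ}
e^{|\lambda|}\le\sqrt2\,\|Q\|\quad\text{on }\R .
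\end{equation}
For $y>0$ define $G=Q+(R_a-R_b)\Pi$. By \eqref{frame},
$$
G=\frac{A_b/A_a}{1-r_af_a}\begin{pmatrix}1&-r_b\\ f_a&-f_ar_b\end{pmatrix}
+\frac{A_a/A_b}{1-r_bf_b}\begin{pmatrix}-r_af_b&r_a\\-f_b&1\end{pmatrix}.
$$
With $\nu=(1-|r_a|)^{-1}+(1-|r_b|)^{-1}$, this formula and \eqref{b2} give
\begin{equation}\label{G}
\|G\|\le2\nu e^{|\lambda|},\qquad |G_{12}|+|G_{21}|\le C\nu e^{|\lambda|}\kappa(z)/y .
\end{equation}
Under \eqref{hyp}, the difference $G-Q$ need not be small for $y$ of order $k$, because $\Pi$ grows exponentially in $y$. The next lemma corrects $Q$ so as to remove this growth.

\begin{Lem}\label{correct}
There is $C_0$ such that, for large $k$, condition \eqref{hyp} implies the existence of a matrix function $\tQ=\tQ^\dagger$, analytic in the disk $|z|<4k$, with
\begin{align}
\|\tQ\|&\le Ce^{C|y|+C\kappa(z)},\label{c1}\\
\|\tQ-Q\|&\le Ck^{-2}, && y=0,\label{c2}\\
\|\tQ-G\|&\le Ck^{-2}+C(1+|z|)\,e^{C\kappa(z)-(T-1)y}, && y>0.\label{c3}
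\end{align}
\end{Lem}

\begin{proof}
Consider the entire function $\varphi(z)=-iz\int_0^{2T}(S_a-S_b)(t)e^{izt}\,dt$. For $y\ge-1$ we have $|\varphi(z)|\le C|z|\,\delta_T(a,b)$. We claim that
\begin{equation}\label{tail}
|R_a-R_b-\varphi|\le C(1+|z|)e^{-2Ty},\qquad y>0 .
\end{equation}
For $y\le1$ this is clear. For $y\ge1$ it follows from \eqref{step}, \eqref{planch}, and the Cauchy--Schwarz inequality on $(2T,\infty)$.

By \eqref{b1}, both $\|Q\|$ and $\|\Pi\|$ are at most $Ce^{(T+1)|y|+C\kappa(z)}$. So, if $C_0$ is large enough, then $\|\varphi\Pi\|\le Ck^{-3}$ in the rectangle $|\Re z|\le5k$, $|y|\le1$. Put
$$
J=\varphi\Pi-(\varphi\Pi)^\dagger,\qquad K(z)=\frac1{2\pi i}\int_{-5k}^{5k}\frac{J(t)}{t-z}\,dt .
$$
Since $J^\dagger=-J$, we have $K^\dagger=K$. The function $J$ is entire. Moving the path of integration to the part of the boundary of the rectangle that lies in the half-plane opposite to $z$, we get $\|K(z)\|\le Ck^{-2}$ for nonreal $z$ with $|z|<4k$. Define
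$$
\tQ=Q+\varphi\Pi-K\quad(y>0),\qquad \tQ=Q+(\varphi\Pi)^\dagger-K\quad(y<0).
$$
The jump of $K$ across $(-4k,4k)$ equals $J$, so $\tQ$ is analytic in the disk. Estimates \eqref{c1} and \eqref{c2} are immediate. For $y>0$ we have $G-\tQ=(R_a-R_b-\varphi)\Pi+K$, and \eqref{tail} gives \eqref{c3}.
\end{proof}

\begin{Lem}\label{mean}
Assume \eqref{hyp}, and let $x=x'\in[0,1]$. For every $\xi\in[-2k,2k]$ we have
$$
|\lambda(\xi)|\le C+C\Delta(k),\qquad |Q_{21}(\xi)|\le C\omega(1/k)e^{C\Delta(k)} .
$$
\end{Lem}

\begin{proof}
Let $\mathcal D$ be the half-disk $|z-\xi|<k$, $y>0$. In $\mathcal D$ we have $\kappa(z)\le3\kappa(k)$ and $|\lambda|\le U_a+U_b$. By \eqref{b2}, $|r_a(ik)|$ and $|r_b(ik)|$ do not exceed $1/2$. So the Schwarz--Pick lemma gives $\nu\le Ck/y$ in $\mathcal D$. Since $\omega(1/k)\ge\omega(1)/k$, estimates \eqref{G} and \eqref{c3} show that
$$
\|\tQ\|\le CV,\qquad|\tQ_{12}|+|\tQ_{21}|\le C\omega(1/k)V\qquad\text{in }\mathcal D,
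$$
where
$$
V=(k/y)^2\,e^{U_a+U_b}\bigl(1+k^2e^{C\kappa(k)-(T-1)y}\bigr).
$$
Let us average $\log V$ over $\mathcal D$ with respect to area. The first factor contributes a constant. The mean of $y/|z-t|^2$ over $\mathcal D$ is at most $Ck/(k^2+t^2)$ for every $t\in\R$. So the second factor contributes at most $C(U_a+U_b)(ik)\le C\Delta(k)$. The third contributes at most $C+C(\kappa(k)+\log k)^2/k\le C+C\Delta(k)$.

The functions $\log\|\tQ\|$ and $\log|\tQ_{21}|$ are subharmonic. Also $\|\tQ(\bar z)\|=\|\tQ(z)\|$ and $|\tQ_{21}(\bar z)|=|\tQ_{12}(z)|$. The mean value inequality in the disk $|z-\xi|<k$ gives
$$
\|\tQ(\xi)\|\le Ce^{C\Delta(k)},\qquad|\tQ_{21}(\xi)|\le C\omega(1/k)e^{C\Delta(k)} .
$$
Now use \eqref{c2} and \eqref{lamQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(a)]
Apply Lemma \ref{mean} with $\xi=0$ and use \eqref{zero}.
\end{proof}

\section{Shifts in depth. Proof of Theorem \ref{upper}(b)}

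In this section $\omega=\omega_\alpha$ and $\alpha<1/2$. The functions $U_a$, $U_b$ can now be large at frequencies of order $k^{2\alpha}$, but we prove that their difference is bounded there. If it were large, a small shift of one of the two depths would produce a contradiction with the maximum principle.

We use the rectangles
$$
P(\xi,\varrho)=\{z=t+iy:\ |t-\xi|\le2\varrho\log\varrho,\ |y|\le\varrho\}.
$$
In $P(\xi,\varrho)$ we have
\begin{equation}\label{cosh}
\Re\cosh\frac{z-\xi}\varrho\ge\frac12\cosh\frac{t-\xi}\varrho ,
\end{equation}
and the right hand side is at least $\varrho^2/4$ on the vertical sides.

\begin{Prop}\label{key}
There is $\Lambda\ge1$, depending only on $\alpha$, $M$, $T$, such that the following holds with $h=\Lambda k^{-2\alpha}$. If $k$ is large, \eqref{hyp} is satisfied, and $x=x'\in[0,1]$, then
$$
|\lambda(z)|\le C(1+h|z|),\qquad |z|\le k,\quad y\ge0 .
$$
\end{Prop}

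\begin{proof}
\emph{Step 1: a barrier.} Let $\eps=10^{-3}$, and let $\mathcal P$ denote the Poisson integral. By Lemma \ref{basic}, $\lambda=\mathcal P[\lambda]$ and $\mathcal P[|\lambda|](ik)\le Ck^{1-2\alpha}$. Using also Lemma \ref{mean}, we fix $\Lambda$ so large that
\begin{equation}\label{apriori}
\max_{[-2k,2k]}|\lambda|\le\eps hk,\qquad
\mathcal P\bigl[|\lambda|\mathbf 1_{\R\setminus[-2k,2k]}\bigr](z)\le\eps hy\quad\text{for }|z|\le\tfrac32k .
\end{equation}
Two more constants $\Lambda_1\ge\Lambda_2\ge1$ will be fixed below. We take $k$ large in terms of them, and the constants $C$ in Steps 1--3 do not depend on them. Put
$$
\beta(t)=\Lambda_1(1+h|t|^{1-\alpha})+\eps ht^2/k,\qquad
m=\max_{|t|\le2k}\bigl(|\lambda(t)|-\beta(t)\bigr)_+ .
$$
At the point $z=t+iy$ we have
$$
\mathcal P[|s|^{1-\alpha}]\le|t|^{1-\alpha}+Cy^{1-\alpha},\qquad
\mathcal P[s^2\mathbf 1_{[-2k,2k]}]\le t^2+4ky/\pi .
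$$
For the second inequality, write $s^2=t^2+2t(s-t)+(s-t)^2$ and note that the middle term has a nonpositive integral. Hence
\begin{equation}\label{inside}
|\lambda(z)|\le m+\beta(t)+C\Lambda_1hy^{1-\alpha}+3\eps hy,\qquad|z|\le\tfrac32k,\quad y\ge0 .
\end{equation}
So it suffices to prove that $m=0$.

Suppose that $m>0$ and that the maximum is attained at $\xi$. By \eqref{apriori}, $|\xi|\le k$. Put $\mu=|\lambda(\xi)|=m+\beta(\xi)$. For $|z-\xi|\le k/2$ and $y\ge0$, inequality \eqref{inside} gives $|\lambda(z)|\le\mu+C\Lambda_1h|z-\xi|^{1-\alpha}+6\eps h|z-\xi|$. Since $h\to0$ as $k\to\infty$, for these $z$ and large $k$ we obtain
\begin{equation}\label{touch}
|\lambda(z)|\le\mu+1+h|z-\xi|/100 .
\end{equation}
Set
$$
\varrho=\Lambda_2(h^{-1}+|\xi|^{1-\alpha}),\qquad\tau=h\varrho,\qquad P=P(\xi,\varrho).
$$
Then $\tau\ge\Lambda_2$ and $\mu\ge\Lambda_1\tau/\Lambda_2$. We have $\varrho\to\infty$ and, because $\alpha<1/2$, also $\varrho\log\varrho=o(k)$. So for large $k$,
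\begin{equation}\label{inP}
|z-\xi|\le k/2,\qquad\kappa(z)\le C\varrho/\Lambda_2,\qquad|z|\le C\varrho^2\qquad\text{in }P .
\end{equation}

\emph{Step 2: the top side of $P$.} Interchanging $a$ and $b$ if necessary, we may assume that $\lambda(\xi+i\varrho)\ge0$. By \eqref{touch}, the harmonic function $\lambda+\mu+1+\tau/10$ is nonnegative in the upper half of the disk $|z-\xi|<10\varrho$. Its value at $\xi+i\varrho$ is at least $\mu$. Let $z=t+i\varrho\in P$ and $s=|t-\xi|/\varrho$. For $s\le4$, Harnack's inequality gives
$$
\lambda(z)+\mu+1+\tau/10\ge c_0\mu
$$
with an absolute constant $c_0\in(0,1)$. We take $\Lambda_1=2\Lambda_2/c_0$, so that $c_0\mu\ge2\tau$. Together with \eqref{touch}, this yields $|\lambda(z)-\tau|\le\mu+1-0.9\,\tau$ for $s\le4$. For $s\ge4$, \eqref{touch} gives $|\lambda(z)-\tau|\le\mu+1+\tau(1+\frac{s+1}{100})$, while $\frac18\cosh s\ge2+\frac{s+1}{100}$. In both cases,
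\begin{equation}\label{gain}
|\lambda(z)-\tau|-\frac\tau8\cosh s\le\mu+1-0.9\,\tau .
\end{equation}

\emph{Step 3: the shift.} Let $\lambda_h$ and $\tQ_h$ be the objects of Section \ref{s3} for the pair of depths $(x,x+h)$. By \eqref{b3} and \eqref{inP},
\begin{equation}\label{shift}
|\lambda_h-(\lambda-hy)|\le C\tau/\Lambda_2\qquad\text{in }P\cap\{y\ge0\}.
\end{equation}
Consider the analytic matrix function
$$
F(z)=\tQ_h(z)\exp\Bigl(-\frac\tau4\cosh\frac{z-\xi}\varrho\Bigr),\qquad z\in P .
$$
If $\Lambda_2$ is large, then \eqref{b2} and \eqref{inP} show that on the top side of $P$ we have $\nu\le4$, and that the right hand side of \eqref{c3} is bounded there. So $\|\tQ_h\|\le Ce^{|\lambda_h|}$ on this side by \eqref{G}. Combining this with \eqref{cosh}, \eqref{gain}, and \eqref{shift}, we get
\begin{equation}\label{bdry}
\log\|F\|\le\mu-0.9\,\tau+C\tau/\Lambda_2
\end{equation}
on the top side. By symmetry, the same holds on the bottom side. On the vertical sides, \eqref{c1} and \eqref{cosh} give $\log\|F\|\le C\varrho-\varrho^2/16<0$. Since $\mu\ge2\tau$, inequality \eqref{bdry} holds there too. Hence it holds at the center $\xi$. On the other hand, \eqref{lamQ}, \eqref{c2}, and \eqref{shift} give
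$$
\log\|F(\xi)\|\ge\mu-\tau/4-C\tau/\Lambda_2 .
$$
For large $\Lambda_2$ this contradicts \eqref{bdry}. Thus $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(b)]
Let $x=x'\in[0,1]$ and $\varrho=1/h$. Consider the function $F(z)=\tQ_{21}(z)e^{-\cosh hz}$ in $P(0,\varrho)$. This rectangle lies in the disk $|z|\le k$, and $\kappa(z)=o(\varrho)$ in it. On its top side we therefore have $\nu\le4$ and $\kappa(z)/y\le Ch^\alpha(1+h|z|)$, and the right hand side of \eqref{c3} is $O(h^\alpha)$. By \eqref{G} and Proposition \ref{key},
$$
|\tQ_{12}|+|\tQ_{21}|\le Ch^\alpha e^{Ch|z|}
$$
on the top side. By \eqref{cosh} and the symmetry $\tQ=\tQ^\dagger$, we get $|F|\le Ch^\alpha$ on both horizontal sides. On the vertical sides, $|F|\le Ce^{C\varrho-\varrho^2/4}\le h^\alpha$. Hence $|\tQ_{21}(0)|\le Ch^\alpha$. By \eqref{c2} and \eqref{zero}, we conclude that $|\log a(x)-\log b(x)|\le Ck^{-2\alpha^2}$.
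\end{proof}

\section{Schur functions in slit domains. Proof of Theorem \ref{lower}}

\subsection{Layer stripping in a slit domain}
Let $E\subset\R\setminus\{0\}$ be a finite union of disjoint compact intervals, with $E=-E$. Denote by $X$ the real Banach space of functions $F$ that are analytic in $(\C\cup\{\infty\})\setminus E$, continuous up to both sides of each slit including the endpoints, and satisfy $F(\infty)=0$ and $F(-\bar z)=\overline{F(z)}$. The norm is the supremum norm.

\begin{Lem}\label{flow}
Let $R\in X$, $\|R\|\le1$, $R(0)=0$. There is an impedance $a$, smooth on $[0,\infty)$, such that $R_a=R$. Its Schur functions $f(x,\cdot)$ extend to elements of the unit ball of $X$ that depend smoothly on $x$ and satisfy \eqref{ric} outside $E$. If $|R|=1$ on $E$, then $|f(x,\cdot)|=1$ on $E$. Moreover,
\begin{equation}\label{sum}
f(x,0)=\tanh\frac{\log a(x)}2,\qquad\int_0^\infty\sigma^2\,dx\le-\frac1\pi\int_\R\log(1-|R(t+i0)|^2)\,dt .
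\end{equation}
\end{Lem}

The inequality in \eqref{sum} is one half of the nonlinear Plancherel identity \cite{SW,Den}. We include its short proof.

\begin{proof}
The functional $\sigma(F)=\lim_{z\to\infty}2izF(z)$ is real and bounded on $X$. Hence
$$
F\mapsto\sigma(F)-2izF-\sigma(F)F^2
$$
is a polynomial vector field on $X$. Let $f(x,\cdot)$ be its trajectory starting at $R$, and write $\sigma(x)=\sigma(f(x,\cdot))$. For real $z$, including the points on either side of $E$, we have
$$
\partial_x(1-|f|^2)=-2\sigma\,\Re f\cdot(1-|f|^2).
$$
So the conditions $|f|\le1$ and $|f|=1$ on $E$ are preserved. By the maximum principle the trajectory stays in the unit ball, and hence it exists for all $x\ge0$.

Put $a=\exp(2\int_0^x\sigma)$, $L=\int_0^x\sigma f\,ds\in X$, and $D=e^{izx+L}$. For this impedance, \eqref{sys} takes the form $d'=izd+\sigma u$, $u'=-izu+\sigma d$. The pair $(D,Df)$ is a solution for every $z\in\C\setminus E$. Its flux is nonnegative, so for $y>0$ it is square integrable by \eqref{flux}. Thus $f$ is the Schur function of $a$. The first relation in \eqref{sum} follows from \eqref{ric} at $z=0$.

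At infinity, $L=(2iz)^{-1}\int_0^x\sigma^2+O(z^{-2})$. Letting $y\to\infty$ in the Poisson formula for $y\Re L(iy)$, we get $\int_0^x\sigma^2=-\frac1\pi\int_\R\log|D|^2\,dt$. On $\R$ the flux is constant, so $|D|^2\ge|D|^2(1-|f|^2)=1-|R|^2$. This proves the inequality.
\end{proof}

Every $F\in X$ is the sum, over the components $J$ of $E$, of the Cauchy integrals $F_J$ of its jumps across $J$. Write $J=[k_J-w_J,k_J+w_J]$. If the jump is at most $2$ in modulus, then
\begin{equation}\label{parts}
|F_J(z)|\le\frac{w_J}{\operatorname{dist}(z,J)},\qquad
F_J(z)=\frac{q_J}{z-k_J}+O\Bigl(\frac{w_J^2}{|z-k_J|^2}\Bigr)\quad\text{for }|z-k_J|\ge2w_J .
\end{equation}
Here $q_J=\frac1{2\pi i}\oint F\,dz$ is the integral around $J$. We have $|q_J|\le w_J$ and $q_{-J}=-\overline{q_J}$. From now on, $q_J=q_J(x)$ refers to $F=f(x,\cdot)$. Then
\begin{equation}\label{trace}
\sigma=-4\sum_{J\subset(0,\infty)}\Im q_J .
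\end{equation}

\subsection{The two media}
Let $\eps,c_1>0$ be small absolute constants, to be fixed in Lemma \ref{media}. Put $w=\eps\kappa(k)$ and $I=[k-w,k+w]$. We consider two cases, corresponding to the two assertions of Theorem \ref{lower}.
\begin{itemize}
\item[(a)] $E=I\cup(-I)$.
\item[(b)] $\omega=\omega_\alpha$ with $\alpha<1/2$, and $E=I\cup(-I)\cup I_0\cup(-I_0)$, where
$$
I_0=[k_0-w_0,k_0+w_0],\qquad k_0=(k/w)^2\asymp k^{2\alpha},\qquad w_0=\eps\kappa(k_0).
$$
\end{itemize}
As $k\to\infty$, we have $w\to\infty$ and $w=o(k)$. In case (b) we also have
\begin{equation}\label{scales}
w_0=o(k_0),\qquad k_0=o(k),\qquad w_0=o(w),\qquad w/k=o(w_0/k_0).
\end{equation}
All $o(\cdot)$ terms below refer to $k\to\infty$ and are uniform in $x$. Consider the Ahlfors function of $E$ (see \cite{Pom}),
$$
\zeta(z)=\tanh\Bigl(\frac14\int_E\frac{dt}{z-t}\Bigr).
$$
It is odd. The imaginary part of the integral lies in $(-\pi,\pi)$ outside $E$ and equals $\pm\pi$ on $E$. So $|\zeta|<1$ outside $E$ and $|\zeta|=1$ on $E$, and $i\zeta\in X$. Using Lemma \ref{flow}, we define $a$ and $b$ by
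\begin{equation}\label{pair}
R_a=i\zeta,\qquad R_b=(1-e^{-c_1w})\,i\zeta .
\end{equation}

\begin{Lem}\label{media}
For suitable $\eps$, $c_1$ and large $k$, we have $a,b\in\cA(\omega)$ and $a,b=1+o(1)$. Moreover, for every component $J$ of $E$ and all $x\in[0,1]$,
\begin{gather}
|q_J^a(x)|=(\tfrac12+o(1))\,w_J,\qquad\int_0^x\sigma_a^2=2w^2x+o(w^2),\label{ma}\\
\int_0^1\sigma_b^2\le\frac{w^2}{100},\qquad\int_0^1|q_I^b|^2\le\frac{w^2}{400}.\label{mb}
\end{gather}
\end{Lem}

\begin{proof}
In this proof the constants are absolute.

\emph{The modulus of continuity.} The argument is the same for $a$ and $b$. By \eqref{trace}, $|\sigma|\le8w$. In case (a), \eqref{sum} and \eqref{parts} give $|\log a|\le Cw/k$. So an increment of $\log a$ over a distance $s$ is at most
$$
C\min(ws,w/k)=C\eps\,\omega(1/k)\min(ks,1)\le C\eps\,\omega(s).
$$
In case (b) we get $|\log a|\le Cw_0/k_0$. This gives the same bound $C\eps\omega(s)$ for $s\ge1/k_0$, and $|\sigma|\le8w$ gives it for $s\le1/k$. For the intermediate distances consider
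\begin{equation}\label{Y}
Y=\frac vp=a\,\frac{1-f}{1+f},\qquad Y'=iz\Bigl(a-\frac{Y^2}a\Bigr)=\frac{4iz\,af}{(1+f)^2},
\end{equation}
and $g=(1-Y)/(1+Y)$. We have $|g|\le1$, $g(\infty)=(1-a)/(1+a)$, and $g-g(\infty)\in X$. On the circle $|z|=2k_0$ we have $|f|\le Cw_0/k_0$, hence $|\partial_xg|\le Cw_0$. The mean of $g$ over this circle equals
$$
g(\infty)+g_I(0)+g_{-I}(0)=\frac{1-a}{1+a}+O(w/k).
$$
So an increment of $\log a$ over a distance $s$ is at most $C(w_0s+w/k)$. For $1/k\le s\le1/k_0$ this does not exceed $C\eps\omega(s)$. We fix $\eps$ so that $C\eps\le1$ in all these estimates.

\emph{The size of $q_J^a$.} Substitute $z=k_J+\frac{w_J}2(\eta+\eta^{-1})$, $|\eta|\le1$, and expand $f_a=\sum_{n\in\mathbb Z}\hat f_n\eta^n$ for $\frac12\le|\eta|\le1$. This function is unimodular on the unit circle, so it extends analytically across the circle. At $x=0$ it equals $i(\eta+\psi)/(1+\eta\psi)$, where $\psi=\tanh(\frac14\int_{E\setminus J}\frac{dt}{z-t})\in(-1,1)$ on the circle. So its winding number is $1$ at $x=0$ and, by continuity, at every $x$. Therefore
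$$
\sum|\hat f_n|^2=1,\qquad\sum n|\hat f_n|^2=1 .
$$
The part $(f_a)_J=2q_J^a\eta/w_J+O(\eta^2)$ is analytic in the unit disk. By \eqref{parts} and \eqref{scales}, the remaining parts are analytic and $o(1)$ for $\frac12\le|\eta|\le2$. Hence $\hat f_1=2q_J^a/w_J+o(1)$ and $|\hat f_n|\le o(1)\,2^{n}$ for $n\le0$. Then
$$
\sum_{n\ge2}(n-1)|\hat f_n|^2=\sum_{n\le0}(1-n)|\hat f_n|^2=o(1).
$$
It follows that $|\hat f_1|=1+o(1)$, which is the first relation in \eqref{ma}.

\emph{The integrals.} For either medium, integrate \eqref{ric} over the circle $|z-k|=2w$. This gives $q_I'=-2ikq_I+O(w^2)$. Hence $(q_I^2)'=-4ikq_I^2+O(w^3)$, and $\int_0^xq_I^2=o(w^2)$ for $x\le1$. By \eqref{trace}, $\sigma=-4\Im q_I+o(w)$. Therefore
\begin{equation}\label{eight}
\int_0^x\sigma^2=8\int_0^x|q_I|^2+o(w^2),
\end{equation}
which completes the proof of \eqref{ma}.

The real points within distance $|E|$ of $E$ form a set of measure at most $9|E|\le72w$, and $1-|R_b|^2\ge e^{-c_1w}$ on this set. At the other real points we have $|R_b(t)|\le|E|/(4\operatorname{dist}(t,E))\le1/4$. So \eqref{sum} gives $\int_0^\infty\sigma_b^2\le Cw(1+c_1w)$. For small $c_1$ this is the first inequality in \eqref{mb}. The second follows from \eqref{eight}.
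\end{proof}

The next lemma passes from the coefficients $q_J$ to the impedances.

\begin{Lem}\label{visible}
Let $J=I$ in case {\rm(a)} and $J=I_0$ in case {\rm(b)}. If $k$ is large and
\begin{equation}\label{sep}
\int_{1/2}^{3/4}|q_J^a-q_J^b|\,dx\ge\frac{w_J}{12},
\end{equation}
then $\|\log a-\log b\|_{L^1(0,1)}\ge c\,w_J/k_J$ with an absolute constant $c>0$.
\end{Lem}

\begin{proof}
Take $z=(1+i)k_J$. By \eqref{parts} and \eqref{scales}, for either medium we have
$$
f=\frac{q_J}{z-k_J}-\frac{\overline{q_J}}{z+k_J}+o(w_J/k_J).
$$
Since $1-1/\sqrt5>1/2$, this gives
\begin{equation}\label{fsep}
|f_a-f_b|\ge\frac{|q_J^a-q_J^b|}{2k_J}-o(w_J/k_J).
\end{equation}
At this point $z$, the functions $Y_a$, $Y_b$ from \eqref{Y} are $1+o(1)$ on $[0,\infty)$. Their difference $Z$ is bounded and satisfies
$$
Z'=-iz\,\frac{Y_a+Y_b}a\,Z+O(k_J|a-b|).
$$
The real part of the coefficient of $Z$ exceeds $k_J$. Integrating from $+\infty$, we get $|Z(x)|\le C\int_x^\infty k_Je^{-k_J(s-x)}|a-b|(s)\,ds$. Since $|f_a-f_b|\le C|Z|+C|a-b|$, it follows that
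$$
\int_{1/2}^{3/4}|f_a-f_b|\,dx\le C\|\log a-\log b\|_{L^1(0,1)}+Ce^{-k_J/4}.
$$
The last term is $o(w_J/k_J)$. Comparing with \eqref{fsep} and \eqref{sep} proves the lemma.
\end{proof}

\subsection{The phase drift}
In case (b), the medium $b$ contains much less of the high frequency oscillation than $a$ does. We now show that this shifts the phase of its low frequency oscillation.

\begin{Lem}\label{drift}
In case {\rm(b)}, for large $k$ and all $x\in[\frac12,\frac34]$, we have $|q^a_{I_0}(x)-q^b_{I_0}(x)|\ge w_0/3$.
\end{Lem}

\begin{proof}
Let $n$ be a large number, and take $k$ large in terms of $n$. The constants below may depend on $\alpha$, $M$, $T$, but not on $n$. Consider the annulus
$$
\mathcal N=\{z:\ nw_0\le|z-k_0|\le2nw_0\},
$$
and let $\Gamma$ be its outer circle. By \eqref{parts} and \eqref{scales}, the Schur functions of both media, at all depths, are bounded by $2/n$ in $\mathcal N$. We use the notation of Section \ref{s3} with $x'=x$, and put
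$$
L=\int_0^x(\sigma_af_a-\sigma_bf_b)\,ds\in X,\qquad\text{so that}\qquad D_a/D_b=e^L .
$$

\emph{Step 1: the matrix $Q$ in $\mathcal N$.} For either medium,
$$
\Psi(x)=\begin{pmatrix}1&f^\#\\f&1\end{pmatrix}\begin{pmatrix}D&0\\0&D^\#\end{pmatrix}
$$
is a fundamental matrix, so $\Psi(x)=W\Psi(0)$. Taking determinants, we get $DD^\#(1-ff^\#)=1-RR^\#$. Hence
\begin{equation}\label{LL}
e^{L+L^\#}=1+O(n^{-2})\qquad\text{in }\mathcal N .
\end{equation}
By \eqref{planch} and \eqref{pair}, condition \eqref{hyp} holds with $k$ replaced by a small constant multiple of $k$. Since $k_0\asymp k^{2\alpha}$, Proposition \ref{key} shows that $|A_a/A_b|\asymp1$ for $|z|\le2k_0$, $y\ge0$. By \eqref{frame}, we get $|e^L|\asymp1$ in the upper half of $\mathcal N$. By \eqref{LL}, this holds in all of $\mathcal N$.

In $\mathcal N$, the matrix $\Psi_a(0)\Psi_b(0)^{-1}$ differs from the identity by $O(e^{-c_1w})$. By \eqref{b1} and \eqref{scales}, we also have $\|W_a\|\,\|W_b\|\le e^{o(w)}$ there. Therefore $Q=\Psi_a(x)\Psi_b(x)^{-1}+o(1)$. The first column of this relation reads
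\begin{equation}\label{Qcol}
Q_{11}=\frac{e^L-e^{L^\#}f_a^\#f_b}{1-f_bf_b^\#}+o(1),\qquad
Q_{21}=\frac{e^Lf_a-e^{L^\#}f_b}{1-f_bf_b^\#}+o(1).
\end{equation}

\emph{Step 2: the low frequency part of $L$.} By \eqref{Qcol}, $Q_{11}=e^L(1+O(n^{-2}))$ in $\mathcal N$. By the argument principle, the entire function $Q_{11}$ has no zeros inside $\Gamma$. So a branch of $\log Q_{11}$ is analytic there and equals $L+O(n^{-2})$ in $\mathcal N$. For $|z-k_0|\ge2nw_0$ we obtain
$$
L_{I_0}(z)=\frac1{2\pi i}\oint_{|t-k_0|=nw_0}\frac{L(t)-\log Q_{11}(t)}{z-t}\,dt=O(n^{-2}).
$$
Since $L_{-I_0}(z)=\overline{L_{I_0}(-\bar z)}$, both $L_{I_0}$ and $L_{-I_0}$ are $O(n^{-2})$ on $\Gamma$.

\emph{Step 3: the high frequency part of $L$.} The function $H=L_I+L_{-I}$ is analytic and $O(w^2/k)$ in the disk $|z|\le k/2$, and $H(0)$ is real. By \eqref{parts}, Cauchy's estimate, and \eqref{trace}, for either medium we have
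$$
\partial_z(f_I+f_{-I})(0)=-\frac{q_I-\overline{q_I}}{k^2}+O(w^2/k^3)=\frac{i\sigma}{2k^2}+o(w/k^2).
$$
Recall that $k_0=k^2/w^2$. By \eqref{ma} and \eqref{mb},
$$
k_0\,\partial_zH(0)=i\theta+o(1),\qquad\theta=x-\frac1{2w^2}\int_0^x\sigma_b^2\in[0.49,\,0.75].
$$
On $\Gamma$ we have $z/k_0=1+o(1)$, and the second order Taylor remainder of $H$ is $O(k_0^2w^2/k^3)=O(k_0/k)$. Together with Step 2, this gives $L=H(0)+i\theta+O(n^{-2})$ on $\Gamma$. Evaluating \eqref{LL} at a real point of $\Gamma$, we see that $H(0)=O(n^{-2})$.

\emph{Step 4: the residues.} Now \eqref{Qcol} gives $Q_{21}=e^{i\theta}f_a-e^{-i\theta}f_b+O(n^{-3})$ on $\Gamma$. The integral of the entire function $Q_{21}$ over $\Gamma$ vanishes, hence
$$
q^b_{I_0}=e^{2i\theta}q^a_{I_0}+O(n^{-2}w_0).
$$
By \eqref{ma}, we get $|q^a_{I_0}-q^b_{I_0}|=w_0(\sin\theta+O(n^{-2}))$. Since $\sin\theta>0.47$, it remains to fix a large $n$.
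\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{media}, the impedances \eqref{pair} belong to $\cA(\omega)$. By construction, $|R_a-R_b|\le e^{-c_1\eps\kappa(k)}$. In case (a), relations \eqref{ma} and \eqref{mb} give
$$
\int_{1/2}^{3/4}|q_I^a-q_I^b|\,dx\ge\frac w8-\frac w{40}-o(w)\ge\frac w{12}.
$$
In case (b), condition \eqref{sep} follows from Lemma \ref{drift}. So Lemma \ref{visible} applies in both cases. It remains to note that $w/k=\eps\omega(1/k)$ and $w_0/k_0\asymp k^{-2\alpha^2}$.
\end{proof}

\section{The modulus of stability. Proofs of Theorems \ref{main}, \ref{loglip}}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\kappa(k)=Mk^{1-\alpha}$ and $\Delta(k)=M^2k^{1-2\alpha}$. For the upper bound, define $k$ by $(ke^{\kappa(k)})^{-C_0}=\delta$ and apply Theorem \ref{upper}. For the lower bound, define $k$ by $e^{T-c\kappa(k)}=\delta$ and apply Theorem \ref{lower} together with \eqref{planch}. In both theorems we use (a) if $\alpha\ge1/2$ and (b) if $\alpha<1/2$. Both choices give $k\asymp(\log\delta^{-1})^{1/(1-\alpha)}$, and both bounds are of order $k^{-\min(\alpha,2\alpha^2)}$.
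\end{proof}

\begin{proof}[Proof of Theorem \ref{loglip}]
If $\omega(s)=O(s\log s^{-1})$, then $\kappa(k)=O(\log k)$ and $\Delta(k)=O(1)$. Theorem \ref{upper}(a) applies with $k=\delta^{-c}$ for a small $c>0$, and gives $\Theta_\omega(\delta)=O(\delta^c\log\delta^{-1})$.

Otherwise, $\kappa(k)/\log k\to\infty$ along some sequence $k\to\infty$. Since $\kappa$ is monotone, it tends to infinity, and Theorem \ref{lower}(a) applies. For $\delta_k=e^{T-c\kappa(k)}$ it gives $\Theta_\omega(\delta_k)\ge c\,\omega(1)/k$. Along our sequence, $\delta_k^\theta=o(1/k)$ for every $\theta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimax}]
If $\delta_T(a,b)\le N^{-1/2}$, the Kullback--Leibler divergence between the corresponding laws is at most $1/2$. Le Cam's two-point bound \cite[Chapter 2]{Tsy} then shows that the minimax risk is at least $c\,\Theta_{\omega_\alpha}(N^{-1/2})$.

For the upper bound, note that by \eqref{step} the Fourier transform of $e^{-t/2}S_a$ is bounded by $|\xi+i/2|^{-1}$. So the functions $S_a$ form a bounded subset of $H^{1/4}(0,2T)$. Averaging the observation over $j\asymp N^{2/3}$ equal subintervals gives an estimator $\hat S$ with
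$$
\mathbb E\|\hat S-S_a\|^2_{L^2(0,2T)}\le Cj^{-1/2}+j/N\le CN^{-1/3}.
$$
Fix a finite $N^{-1}$-net in $\cA(\omega_\alpha)$ with respect to $\delta_T$, and let $\hat a$ minimize $\|\hat S-S_{\hat a}\|_{L^2(0,2T)}$ over this net. Then $\delta_T(\hat a,a)\le2\|\hat S-S_a\|_{L^2(0,2T)}+N^{-1}$. This is at most $N^{-1/12}$ outside an event of probability $O(N^{-1/6})$. The loss never exceeds $2M$, so the risk is at most $\Theta_{\omega_\alpha}(N^{-1/12})+O(N^{-1/6})$. Both bounds now follow from Theorem \ref{main}.
\end{proof}

\end{document}
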